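# DISK-LIKE PRODUCTS OF CONTINUA

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

This paper investigates the factors of a disk-like product. Let $X$ and $Y$ be nondegenerate continua such that $X\times Y$ is disk-like. Hagopian showed in 1975 that $X$ and $Y$ are arc-like if both are $\lambda$ connected. With no hypothesis on the factors, it is shown here that both have span zero, so every disk-like product has the fixed point property. It is further shown that $X$ is arc-like whenever $Y$ is not the pseudo-arc. In particular, one factor is always arc-like, and $X\times X$ is disk-like if and only if $X$ is arc-like.

The factoring theorem behind this also characterizes the continua whose cone or hyperspace quasi-embeds in the sphere. One case is not settled: whether the product of the pseudo-arc with a nonchainable continuum of span zero can be disk-like.

## CHAPTER I. BASIC TERMINOLOGY

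**Definition 1.1.** A *compactum* is a compact metric space, and a *continuum* is a nonempty connected compactum. The letters $X$ and $Y$ always denote nondegenerate continua. Products carry the maximum metric.

**Definition 1.2.** A continuum is *decomposable* if two proper subcontinua cover it. It is *hereditarily indecomposable* if none of its subcontinua is decomposable. It is *$\lambda$ connected* if any two of its points lie in a subcontinuum all of whose nondegenerate subcontinua are decomposable.

**Definition 1.3.** An *$\epsilon$-map* is a continuous function whose point inverses have diameter less than $\epsilon$. A continuum is *arc-like* (or *chainable*), *circle-like*, or *disk-like* if for each $\epsilon>0$ it has an $\epsilon$-map onto an arc, a circle, or a disk, respectively. A compactum *quasi-embeds in the sphere* if for each $\epsilon>0$ it has an $\epsilon$-map into $S^2$.

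**Definition 1.4.** $X$ has *span zero* if every continuum $Z\subseteq X\times X$ with $\pi_1(Z)=\pi_2(Z)$ meets the diagonal.

**Definition 1.5.** A continuum is *acyclic* if each map from it to the circle $\mathbb R/\mathbb Z$ lifts to $\mathbb R$.

**Definition 1.6.** A family $\{L_x\}_{x\in X}$ of subsets of a compactum $E$ is *closed* if $\{(x,w):w\in L_x\}$ is closed in $X\times E$.

**Definition 1.7.** $C(X)$ is the space of subcontinua of $X$ with the Hausdorff metric. A *Whitney map* is a continuous $\mu:C(X)\to[0,\infty)$ which vanishes on singletons and is strictly increasing with respect to inclusion.

The following published results are used.

**Proposition 1.8.**

1. (Hoehn and Oversteegen [6]) A nondegenerate hereditarily indecomposable continuum of span zero is the pseudo-arc.
2. (Minc [14, Theorem 3.3]) An inverse limit of trees with simplicial bonding maps is arc-like if it has span zero.
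3. (Marsh [13]) A product of continua of span zero has the fixed point property.
4. (Hurewicz [7]) If $K$ and $L$ are nonempty compacta and $\dim L=1$, then $\dim(K\times L)=\dim K+1$.

Also used are the Schoenflies theorem, the boundary bumping and cut wire theorems, and the fact that two disjoint continua in $S^2$ are separated by a simple closed curve.

## CHAPTER II. INTRODUCTION

A product of two arc-like continua is disk-like, since a product of $\epsilon$-maps is an $\epsilon$-map. The converse asks whether the factors of a disk-like product must be arc-like.

In 1975, C.L. Hagopian showed in [3] that such factors are atriodic and hereditarily unicoherent. Using R.H. Bing's 1951 theorem [1] on hereditarily decomposable continua, he concluded that they are arc-like if they are $\lambda$ connected. By E. Dyer's theorem [2] on products of arc-like continua, such a product has the fixed point property. In [4], Hagopian treated products of $\lambda$ connected continua which have $\epsilon$-maps into the plane, and showed that the factors are arc-like or circle-like. The author knows of no later result removing the hypothesis of $\lambda$ connectedness.

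That hypothesis cannot be removed by appealing to atriodicity. In 1972, W.T. Ingram [9] constructed an atriodic tree-like continuum which is not chainable. P. Minc [15] in 1993, and C.T. Kennaugh [10] in 2009, gave atriodic examples of greater complexity. These examples can be told from arc-like continua by the span of A. Lelek [12]. However, in 2011, L.C. Hoehn [5] constructed a nonchainable continuum of span zero. A proof that a factor is arc-like must therefore produce the maps onto arcs.

The strategy here loosely resembles that of [10] and its predecessor [15]. In [10], likeness to a simpler graph is converted into a factoring by amalgamating an open cover. The factoring is then controlled by moving its branch point to a distinguished position. Both steps have counterparts below, although the combinatorial lemmas of [10] are not used.

* In Chapter III, likeness of the product to a disk is converted into a small-fibered map of one factor to a circle. An open cover is amalgamated according to the order in which the slices of the product cross an annulus.
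* In Section 4.2, crookedness of the second factor can prevent the slices from being ordered directly. The starting slice is then moved to a distinguished, lowest, position, which controls the winding of the others about it.

Ordering disjoint sets that cross a planar strip is a classical device, used in connection with span by L.G. Oversteegen and E.D. Tymchatyn [16].

The purpose of this paper is to remove Hagopian's hypothesis. The fixed point theorem is obtained for all disk-like products. The converse stated above is obtained for all squares, and for all products neither of whose factors is the pseudo-arc. When one factor is the pseudo-arc, the other is shown to have span zero but is not shown in general to be arc-like. The general converse thus remains open in that one case, which is discussed in Chapter V.

## CHAPTER III. PRELIMINARIES

In this chapter a general theorem on mapping to a circle is given (Theorem 3.3), followed by the lifting properties of the factors of a disk-like product (Proposition 3.5).

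Let $R=(\mathbb R/\mathbb Z)\times[0,1]$, with covering strip $\tilde R=\mathbb R\times[0,1]$. A *crossing arc* in either space is an arc having one endpoint on each boundary component and otherwise lying in the interior.

A crossing arc $P$ in $\tilde R$ has two complementary components, a left side $\Lambda(P)$ and a right side. With $u$ denoting the first coordinate, let
$$
\rho(P)=\operatorname{area}\bigl(\Lambda(P)\cap\{u>0\}\bigr)-\operatorname{area}\bigl(\{u<0\}\setminus\Lambda(P)\bigr).
$$
Translating $P$ by an integer $n$ adds $n$ to $\rho(P)$.

**Lemma 3.1.** *Let $\Omega$ and $\Omega'$ be disjoint connected subsets of $\tilde R$. Then either $\rho(P)<\rho(P')$ for all crossing arcs $P\subseteq\Omega$ and $P'\subseteq\Omega'$, or $\rho(P)>\rho(P')$ for all of them.*

*Proof.* For disjoint crossing arcs, $P'$ is on the right of $P$ if and only if $P$ is on the left of $P'$. In that case $\Lambda(P)\subseteq\Lambda(P')$ and the difference contains a nonempty open set, so $\rho(P)<\rho(P')$.

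Since $\Omega'$ is connected and misses $P$, the side of $P$ on which $P'$ lies does not depend on $P'$. By symmetry, the relative position does not depend on $P$. ∎

**Lemma 3.2.** *Let $0<6\epsilon<\operatorname{diam}X$. For each $x\in X$, let $W_x$ be a connected, relatively open subset of $R$ meeting both boundary circles. Suppose*

*i) each $x$ has an open neighborhood $U_x$ such that $W_x\cap W_y\ne\emptyset$ for all $y\in U_x$, and*

*ii) $W_x\cap W_y=\emptyset$ whenever $d(x,y)\ge\epsilon$.*

*Then there is a $3\epsilon$-map $g:X\to\mathbb R/\mathbb Z$.*

*Proof.* Each $W_x$ contains a crossing arc. By (ii), every point of $U_x$ is at distance less than $\epsilon$ from $x$. Choose a finite cover $U_{x_1},\dots,U_{x_n}$ of $X$, a subordinate partition of unity $\phi_1,\dots,\phi_n$, and crossing arcs $P_i\subseteq W_{x_i}$. Let
$$
I(x)=\{i:\phi_i(x)>0\},\qquad \Omega_x=W_x\cup\bigcup_{i\in I(x)}W_{x_i}.
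$$
By (i), $\Omega_x$ is connected.

Let $V_x$ be the component of $\bigcup\{W_y:d(x,y)<2\epsilon\}$ containing $W_x$. If $x'\in U_x$, then $\Omega_{x'}$ is a connected subset of this union and meets $W_x$. Hence
$$
\Omega_{x'}\subseteq V_x\quad\text{for all }x'\in U_x. \tag{1}
$$
There is a point $y$ with $d(x,y)>3\epsilon$. By (ii), $V_x$ misses a crossing arc in $W_y$. The complement of a crossing arc in $R$ is simply connected. Therefore each component of the preimage of $V_x$ in $\tilde R$ maps homeomorphically onto $V_x$, and the same is true of $\Omega_x$. Call these components *lifts*.

Choose a lift $\tilde\Omega_x$ of $\Omega_x$. For $i\in I(x)$, let $\tilde P_i$ be the lift of $P_i$ lying in it, and define
$$
g(x)=\sum_{i\in I(x)}\phi_i(x)\,\rho(\tilde P_i)\pmod 1. \tag{2}
$$
Changing the lift adds the same integer to each $\rho(\tilde P_i)$, so $g$ is well defined. By (1), a single lift of $V_x$ can be used to evaluate (2) throughout $U_x$. The numbers $\rho(\tilde P_i)$ are then constant on $U_x$, so $g$ is continuous.

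Suppose $d(x,y)\ge3\epsilon$. By (ii), $\Omega_x$ and $\Omega_y$ are disjoint, and hence so are any lifts of them. By Lemma 3.1, the real sums in (2) for $x$ and for $y$ are different, whichever lifts are chosen. Thus $g(x)\ne g(y)$. ∎

**Theorem 3.3.** *Let $0<6\epsilon<\operatorname{diam}X$, and let $E$ be a compactum which quasi-embeds in the sphere. Let $A$ and $B$ be disjoint subcontinua of $E$. Let $\{M_x\}$, $\{L_x^-\}$, $\{L_x^+\}$ be closed families of subcontinua of $E$, indexed by $X$, and write $L_x=L_x^-\cup L_x^+$. Suppose*

*i) $M_x\subseteq L_x^-\cap L_x^+$,*

*ii) $L_x^-$ meets $A$ and misses $B$, while $L_x^+$ meets $B$ and misses $A$, and*

*iii) $L_x\cap L_y=\emptyset$ whenever $d(x,y)\ge\epsilon$.*

*Then there is a $3\epsilon$-map of $X$ into a circle.*

*Proof.* By compactness, the distances between sets assumed to be disjoint have a positive lower bound. The hypotheses are therefore preserved by taking images under a sufficiently fine map of $E$ into $S^2$. So assume $E=S^2$, with its geodesic metric.

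The set $K^+=B\cup\bigcup_xL_x^+$ is a continuum missing $A$. Choose a closed disk $D_A$ which contains $A$ in its interior and misses $K^+$. Then $K^-=D_A\cup\bigcup_xL_x^-$ is a continuum missing $B$. Choose a closed disk $D_B$ which contains $B$ in its interior and misses $K^-$.

Identify $R$ with the complement in $S^2$ of the interiors of these disks. By (i), each $M_x$ misses both disks, and so lies in the interior of $R$.

Let $N_x^\pm$ be the open $\eta$-neighborhood of $L_x^\pm$, and let $N_x=N_x^-\cup N_x^+$. Take $\eta>0$ so small that

* $N_x^-\cap D_B=\emptyset$ and $N_x^+\cap D_A=\emptyset$ for all $x$, and
* $N_x\cap N_y=\emptyset$ whenever $d(x,y)\ge\epsilon$.

Let $W_x$ be the component of $N_x\cap R$ containing $M_x$. It is relatively open in $R$.

The connected open set $N_x^-$ contains a path from $M_x$ to $A$. This path misses $D_B$, so up to its first point in $D_A$ it lies in $W_x$. Thus $W_x$ meets $\partial D_A$. In the same way it meets $\partial D_B$.

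The set $W_x$ is a neighborhood of $M_x$, and the family $\{M_x\}$ is closed. Hence $M_y\subseteq W_x\cap W_y$ for all $y$ near $x$. Lemma 3.2 now applies. ∎

**Lemma 3.4.** *Let $T$ be a compactum, $K$ an acyclic continuum, $k_0\in K$, and $f:T\times K\to\mathbb R/\mathbb Z$ a map. Each continuous lift of $f$ on $T\times\{k_0\}$ extends to a continuous lift on $T\times K$. In particular, a product of two acyclic continua is acyclic.*

*Proof.* Let $\tilde f(t,\cdot)$ be the lift of $f(t,\cdot)$ with the prescribed value at $k_0$. If $t'$ is near $t$, then $f(t',\cdot)-f(t,\cdot)$ has a uniformly small lift. Since $K$ is connected, this lift differs from $\tilde f(t',\cdot)-\tilde f(t,\cdot)$ by an integer constant. Evaluation at $k_0$ shows that the constant is zero for $t'$ near $t$. Hence $\tilde f$ is continuous. ∎

**Proposition 3.5.** *If $X\times Y$ is disk-like, then every subcontinuum of $X$ and of $Y$ is acyclic.*

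*Proof.* A disk-like continuum is an inverse limit of disks, so it is acyclic and has dimension at most two. The retracts $X$ and $Y$ are then acyclic.

Each factor has finite positive dimension, so each contains a one-dimensional compactum. By Proposition 1.8(4), both factors are one-dimensional. A map to the circle from a closed subset of a one-dimensional compactum extends over the compactum. In a factor, the extension lifts, and hence so does the original map. ∎

## CHAPTER IV. THE FACTORS

In this chapter, Theorem 3.3 is first applied to products whose second factor contains a decomposable continuum, and to cones and hyperspaces. Arbitrary disk-like products are then treated by a winding argument. The two results are combined in the last section.

### 4.1 Mapping to a Circle

If $X$ has $\epsilon$-maps into a circle for all $\epsilon>0$, then it is arc-like or circle-like. Indeed, for small $\epsilon$ each image is an arc or the whole circle, and one of these occurs for arbitrarily small $\epsilon$. If $X$ is also acyclic, the maps lift to $\epsilon$-maps into $\mathbb R$, and $X$ is arc-like.

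**Proposition 4.1.** *Suppose $X\times Y$ quasi-embeds in the sphere and $Y$ is not hereditarily indecomposable. Then $X$ is arc-like or circle-like. If $X\times Y$ is disk-like, then $X$ is arc-like.*

*Proof.* Choose subcontinua $Y^-$ and $Y^+$ of $Y$, and points
$$
a\in Y^-\setminus Y^+,\qquad b\in Y^+\setminus Y^-,\qquad m\in Y^-\cap Y^+.
$$
For every small $\epsilon$, Theorem 3.3 applies in $E=X\times Y$ with
$$
A=X\times\{a\},\quad B=X\times\{b\},\quad M_x=\{(x,m)\},\quad L_x^\pm=\{x\}\times Y^\pm .
$$
This gives the first claim. The second follows from Proposition 3.5. ∎

**Proposition 4.2.** *The following are equivalent.*

*1) $X$ is arc-like or circle-like.*

*2) The cone over $X$ is disk-like.*

*3) The cone over $X$ quasi-embeds in the sphere.*

*4) $C(X)$ quasi-embeds in the sphere.*

*Proof.* The cones and hyperspaces of an arc and of a circle are disks. Fine maps of $X$ induce fine maps of its cone and of its hyperspace, and a surjection induces a surjection of cones. So (1) implies (2), (3) and (4). (For hyperspaces of such continua, see Krasinkiewicz [11].)

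Clearly (2) implies (3). The cone contains a copy of $X\times[0,1]$, so (3) implies (1) by Proposition 4.1.

Suppose (4) holds, and let $\epsilon$ be small. Fix a Whitney map $\mu$. Choose $t>0$ so that $2t<\mu(X)$ and every $K$ with $\mu(K)\le2t$ has diameter less than $\epsilon$. In $E=C(X)$, let $A=\mu^{-1}(0)$, $B=\mu^{-1}(2t)$, and
$$
\begin{aligned}
M_x&=\{K: x\in K,\ \mu(K)=t\},\\
L_x^-&=\{K: x\in K,\ \mu(K)\le t\},\\
L_x^+&=\{K: x\in K,\ t\le\mu(K)\le 2t\}.
\end{aligned}
$$
These families are closed. Whitney levels and the sets $M_x$ are continua, and each $K$ containing $x$ is joined to $\{x\}$ by an order arc [8]. Hence each point of $L_x^\pm$ is joined to $M_x$ within $L_x^\pm$, and these sets are continua.

Conditions (i) and (ii) of Theorem 3.3 hold by construction. Condition (iii) holds by the choice of $t$. Thus (1) follows. ∎

### 4.2 The Span

When $Y$ is hereditarily indecomposable, the sets $Y^\pm$ of Proposition 4.1 do not exist. The image of a slice $\{x\}\times Y$ may then cross an annulus many times, and its crossings may interlace with those of another slice. In this section the map is first put in a normal form (Proposition 4.3). Its winding is then controlled along continua with equal projections (Proposition 4.4).

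For a complex-valued map $G$ on a product $H\times Q$, write $G=u+iv$. The set $G(H\times\{q\})$ is called the *position* at $q$.

**Proposition 4.3.** *Suppose $X\times Y$ is disk-like. Let $H$ be a subcontinuum of $X$, and let $\delta>0$. There exist an acyclic continuum $Q\subseteq Y$, points $a,b\in Q$ and $x_*\in H$, and a map $G=u+iv:H\times Q\to\mathbb C$ such that*

*i) $G(x,p)\ne G(y,q)$ whenever $d(x,y)\ge\delta$,*

*ii) $v$ attains its minimum at $(x_*,a)$,*

*iii) $v(x,a)<3$ and $v(x,b)>5$ for all $x\in H$, and*

*iv) if $v(x,q)\ge4$ for one $x\in H$, then $v(y,q)>3$ for all $y\in H$.*

*Proof.* Choose distinct $q_-,q_+\in Y$, and let $D=d(q_-,q_+)$. Let $F:H\times Y\to S^2$ be an $\epsilon$-map with $\epsilon<\min\{\delta,D/40\}$. Write $F_q=F(H\times\{q\})$, which is a continuum.

Every point of the image of $F$ has an open neighborhood whose preimage has diameter less than $\epsilon$. A smooth partition of unity then gives a smooth $\psi:S^2\to\mathbb R$ with
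$$
|\psi(F(x,q))-d(q,q_-)|<\epsilon\quad\text{for all }(x,q)\in H\times Y .
$$
Choose seven regular values of $\psi$ in $(\epsilon,D-\epsilon)$, any two differing by more than $2\epsilon$.

The preimage of each of these values is a finite union of disjoint simple closed curves. A transverse path from $F_{q_-}$ to $F_{q_+}$ crosses this union an odd number of times. It therefore crosses one of the curves an odd number of times, and that curve separates $F_{q_-}$ from $F_{q_+}$.

This gives seven disjoint curves, each separating $F_{q_-}$ from $F_{q_+}$. No $F_q$ meets two of them, since $\psi$ varies by less than $2\epsilon$ on $F_q$.

By the Schoenflies theorem, identify $S^2$ with the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$ together with two poles, so that these curves lie at heights $1,\dots,7$. Arrange that $F_{q_-}$ is below height $1$ and $F_{q_+}$ is above height $7$. Since $F_q$ is connected, for $k=1,\dots,6$,
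$$
\text{no }F_q\text{ contains both a point of height}\le k\text{ and a point of height}\ge k+1. \tag{3}
$$

Fix $x_0\in H$, and let $h(q)\in[-\infty,\infty]$ be the height of $F(x_0,q)$. By the cut wire theorem, $h^{-1}([2,6])$ contains a continuum $Q$ on which $h$ takes both values $2$ and $6$. By (3), $F(H\times Q)$ lies strictly between heights $1$ and $7$.

By Proposition 3.5 and Lemma 3.4, $Q$ and $H\times Q$ are acyclic. Hence $F$ lifts on $H\times Q$ to a map $G=u+iv$ into $\mathbb C$, with $v$ the height. Condition (i) holds because $\epsilon<\delta$.

Let $(x_*,a)$ be a minimum point of $v$, and choose $b\in Q$ with $h(b)=6$. The minimum is at most $2$, so (iii) and (iv) follow from (3). ∎

**Proposition 4.4.** *If $X\times Y$ is disk-like, then $X$ has span zero.*

*Proof.* Suppose a continuum $Z\subseteq X\times X$ misses the diagonal and $\pi_1(Z)=\pi_2(Z)=H$. Let $\delta>0$ be the minimum of $d$ on $Z$, and take $Q,a,b,x_*$ and $G$ from Proposition 4.3.

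Call $q\in Q$ *high* if $v(x,q)>3$ for all $x\in H$. Thus $b$ is high, and the position at a high point lies strictly above the position at $a$.

For $z=(x,y)\in Z$ and $p,q\in Q$, let
$$
e_z(p,q)=G(y,q)-G(x,p).
$$
By (i) and compactness, there is $\eta>0$ such that $|e_z(p,q)|\ge\eta$ always.

The vector $e_z(a,b)$ has positive imaginary part, and $Q\times Q$ is acyclic. By Lemma 3.4, there is an argument $\theta_z(p,q)$ of $e_z(p,q)$, jointly continuous on $Z\times Q\times Q$, with $\theta_z(a,b)\in(0,\pi)$.

**CLAIM 1:** $\theta_z(a,q)\in(0,\pi)$ for all $z\in Z$ and all high $q$.

Let $q$ be high. Then $\operatorname{Im}e_z(a,q)>0$, so $\theta_z(a,q)\in(0,\pi)+2\pi m$ for some integer $m$. Since $Z$ is connected, $m$ does not depend on $z$.

Choose $z\in Z$ with first coordinate $x_*$. By (ii), $\operatorname{Im}e_z(a,q')\ge0$ for every $q'\in Q$. The connected set $\theta_z(\{a\}\times Q)$ therefore lies in one of the disjoint intervals $[0,\pi]+2\pi n$. It contains $\theta_z(a,b)$, so $n=0$. Hence $m=0$.

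**CLAIM 2:** There is an integer $k$ such that $\theta_z(p,a)\in(2\pi k-\pi,\,2\pi k)$ for all $z\in Z$ and all high $p$.

For high $p$, $\operatorname{Im}e_z(p,a)<0$. So the inclusion holds for an integer $k(p)$, which again does not depend on $z$.

Choose $z\in Z$ with second coordinate $x_*$. By (ii), $\operatorname{Im}e_z(p',a)\le0$ for every $p'\in Q$. Thus $\theta_z(Q\times\{a\})$ lies in a single interval $[2\pi k-\pi,2\pi k]$, and $k(p)=k$ for all high $p$.

For $x\in H$, let $Q_x$ be the component of $\{q\in Q:v(x,q)\le4\}$ containing $a$. By (iii) and boundary bumping, there is $p_x\in Q_x$ with $v(x,p_x)=4$. By (iv), $p_x$ is high. Define
$$
w(x)=u(x,p_x).
$$
The function $w$ need not be continuous, but it is bounded.

**CLAIM 3:** Either $w(y)-w(x)\ge\eta$ for all $(x,y)\in Z$, or $w(y)-w(x)\le-\eta$ for all $(x,y)\in Z$.

Let $z=(x,y)\in Z$. For $p\in Q_x$,
$$
\operatorname{Im}e_z(p,p_y)=4-v(x,p)\ge0 .
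$$
Since $Q_x$ is connected and contains $a$, Claim 1 gives $\theta_z(p_x,p_y)\in[0,\pi]$.

For $q\in Q_y$,
$$
\operatorname{Im}e_z(p_x,q)=v(y,q)-4\le0 .
$$
Since $Q_y$ is connected and contains $a$, Claim 2 gives $\theta_z(p_x,p_y)\in[2\pi k-\pi,2\pi k]$.

These two intervals meet only if $k=0$ or $k=1$. If $k=0$, then $\theta_z(p_x,p_y)=0$, and if $k=1$, then $\theta_z(p_x,p_y)=\pi$. The integer $k$ does not depend on $z$. Since $e_z(p_x,p_y)=w(y)-w(x)$ has absolute value at least $\eta$, the claim follows.

Because $\pi_2(Z)=\pi_1(Z)$, there is a sequence $x_0,x_1,\dots$ in $H$ with $(x_j,x_{j+1})\in Z$ for every $j$. By Claim 3, $|w(x_j)-w(x_0)|\ge j\eta$. This contradicts the boundedness of $w$. ∎

### 4.3 Conclusions

**Proposition 4.5.** *Suppose $X\times Y$ is disk-like. If $X$ is hereditarily indecomposable, then $X$ is the pseudo-arc. If $X$ is an inverse limit of trees with simplicial bonding maps, then $X$ is arc-like.*

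*Proof.* Apply Proposition 4.4 and parts (1) and (2) of Proposition 1.8. ∎

In particular, none of the continua constructed in [10] is a factor of a disk-like product.

**Theorem 4.6.** *Let $X$ and $Y$ be nondegenerate continua such that $X\times Y$ is disk-like. Then*

*1) $X$ and $Y$ have span zero,*

*2) $X\times Y$ has the fixed point property, and*

*3) $X$ is arc-like if $Y$ is not the pseudo-arc.*

*Proof.* Part (1) is Proposition 4.4, applied to each factor. Part (2) then follows from Proposition 1.8(3).

If $Y$ is not the pseudo-arc, then it is not hereditarily indecomposable, by Proposition 4.5 with the factors exchanged. Part (3) now follows from Proposition 4.1. ∎

**Corollary 4.7.** *At least one factor of a disk-like product of two nondegenerate continua is arc-like. Moreover, the following are equivalent.*

*1) $X$ is arc-like.*

*2) $X\times X$ is disk-like.*

*3) $X\times[0,1]$ is disk-like.*

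*4) $X\times Y$ is disk-like for some nondegenerate continuum $Y$ other than the pseudo-arc.*

*Proof.* If $X\times Y$ is disk-like, then either $Y$ is the pseudo-arc, which is arc-like, or $X$ is arc-like by Theorem 4.6. This proves the first statement. Taking $Y=X$ shows that (2) implies (1).

Products of $\epsilon$-maps show that (1) implies (2) and (3). Clearly (3) implies (4), and (4) implies (1) by Theorem 4.6. ∎

## CHAPTER V. FURTHER QUESTIONS

This paper removes $\lambda$ connectedness from Hagopian's fixed point theorem entirely, and from his characterization of the factors except in the following case.

**Question 5.1.** If $P$ is the pseudo-arc and $X\times P$ is disk-like, must $X$ be arc-like?

By Propositions 4.4 and 4.5, a counterexample would have span zero, would contain a decomposable continuum, and would not be an inverse limit of trees with simplicial bonding maps. Hoehn's continuum [5] is the natural test case. By Corollary 4.7, its product with any other nondegenerate continuum is not disk-like.

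**Question 5.2.** Is the product of Hoehn's continuum and the pseudo-arc disk-like?

The proof of Proposition 4.4 shows where the difficulty lies. Claims 1 and 2 require the point $x_*$ to belong to both projections of $Z$. To construct a map onto an arc, one would have to order all pairs of distant points at once, including those in components whose projections miss $x_*$.

Proposition 4.1 allows circle-like factors and maps into the sphere, whereas Proposition 4.4 uses acyclicity. This raises the following.

**Question 5.3.** Suppose $X$ and $Y$ are hereditarily indecomposable and $X\times Y$ quasi-embeds in the sphere. Must each of them be arc-like or circle-like?
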